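\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Sp}{{\bf S}}
\newcommand{\hM}{\widehat M}
\newcommand{\hP}{\widehat \Phi}
\newcommand{\tN}{\widetilde N}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\head}[1]{\vskip .1in \noindent {\bf #1}}

\begin{document}

\title{Anosov flows in fibered manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent
{\underline {Abstract}} $-$
We extend to all dimensions, under one homotopical hypothesis, the theorem
of Ghys on Anosov flows in circle bundles.
We show that a transitive Anosov flow in the unit tangent bundle of a closed
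negatively curved manifold of dimension at least three is topologically
equivalent to the geodesic flow if and only if the free homotopy classes of
its periodic orbits grow at the rate of the topological entropy.
Nothing is assumed about the dimensions or the regularity of the invariant
bundles, and the flow need not preserve any geometric structure.
More generally we bound the dimension of the stable leaves of such flows in
manifolds fibering over an arbitrary closed aspherical manifold, and we
classify the flows attaining the bound. The base then has hyperbolic
fundamental group, and the flow is a geodesic flow or comes from an invariant
Peano curve.
We also prove rigidity results for flows with quasi-isometric stable
foliation and for flows in manifolds with nilpotent-by-cyclic fundamental
group.
}

\section{Introduction}

This article is concerned with the extent to which the topology of a manifold
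determines its Anosov flows, in arbitrary dimension and codimension.

In dimension three there are two basic results of this kind.
Ghys \cite{Gh} proved that an Anosov flow in a circle bundle is, up to finite
covers, topologically equivalent to a geodesic flow. Barbot \cite{Ba}
extended this to Seifert manifolds, and Barbot and Fenley \cite{Ba-Fe} to
pseudo-Anosov flows. The companion result, also proved in \cite{Ba-Fe} for
pseudo-Anosov flows, is that a virtually solvable fundamental group forces a
suspension. The proofs study the action of the fundamental group on the leaf
spaces of the stable and unstable foliations, and they depend on these spaces
being one dimensional.

When both foliations have higher codimension, the rigidity theorems known to
us need a geometric structure. They assume smooth invariant bundles and a
contact form \cite{BFL}, or uniform quasiconformality \cite{Sa,Fa}, or that
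the flow is a Riemannian geodesic flow from the start \cite{Kl,Gr1}.
Recently Bramham and de Pooter \cite{Br-Po} treated Reeb flows in cosphere
bundles which are coarsely minimal and have a divergence property.

We replace the geometric structure by a count of periodic orbits.
Let $\Phi$ be a transitive Anosov flow and let $h(\Phi)$ be its topological
entropy. This is the exponential growth rate of the number of periodic orbits
of period at most $T$ \cite{Bo1}. Let $h_\pi(\Phi)$ be the exponential growth
rate of the number of {\em free homotopy classes} containing such an orbit.
Clearly $h_\pi(\Phi) \leq h(\Phi)$. Our main result identifies the case of
equality.

\head{Theorem A} $-$ Let $N$ be a closed negatively curved manifold of
dimension $n \geq 3$ and let $\Phi$ be a transitive Anosov flow in $T^1N$.
Then $\Phi$ is topologically equivalent to the geodesic flow of $N$ if and
only if $h_\pi(\Phi) = h(\Phi)$.
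\vskip .1in

In particular the geodesic flow is the only transitive Anosov flow in $T^1N$
whose periodic orbits are pairwise not freely homotopic. We do not assume that
the stable and unstable bundles have the same dimension, that the orbits are
quasigeodesics, or that the vector field is homotopic to the geodesic one.

The equality $h_\pi = h$ holds for every transitive Anosov flow in dimension
three, by a theorem of Barthelm\'e and Fenley \cite{Bt-Fe}. We know of no
transitive Anosov flow for which it fails. However we are {\underline{not}}
able to prove it for all flows in $T^1N$, and in this respect theorem A falls
short of the theorem of Ghys. In higher codimension it is not even known that
periodic orbits are homotopically non trivial. A similar hypothesis on free
homotopies is made in \cite{Fa-Go}, for a different purpose.

Theorem A is a special case of a result with no curvature assumption.
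Let $s$ and $u$ be the dimensions of the strong stable and strong unstable
bundles of a flow in $M$. Given a surjection $\rho: \pi_1(M) \to G$, define
$h_\rho(\Phi)$ like $h_\pi(\Phi)$, but counting conjugacy classes in $G$.
The main example is the surjection induced by a fibration $M \to N$.

\head{Theorem B} $-$ Let $N$ be a closed aspherical $n$-manifold, let
$G = \pi_1(N)$ and let $\rho: \pi_1(M) \to G$ be onto. Let $\Phi$ be a
transitive Anosov flow in $M$ with $h_\rho(\Phi) = h(\Phi)$. Then
$s, u \leq n-1$. If $s = n-1$, then $G$ is Gromov hyperbolic with boundary
$\Sp^{n-1}$, and either

1) $u = n-1 \geq 2$, $\rho$ is an isomorphism and $\Phi$ is a geodesic flow of
$G$, or

2) $u = 1$ and $\Phi$ is a Cannon-Thurston flow of $G$.
\vskip .1in

The two types of flows are defined in section \ref{back}. The second type was
discovered by Fenley, Mann and Potrie \cite{FMP}, who used it to disprove the
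conjecture of Verjovsky. It is built from a $G$-equivariant map of the circle
onto $\partial G$.

For instance, suppose that $\pi_1(M) \cong \pi_1(N)$ with $n \geq 3$, and that
$M$ carries a transitive Anosov flow with $h_\pi = h$. Then
$\dim M \leq 2n-1$, and equality holds only for geodesic flows. In the
situation of Ghys the entropy hypothesis can be dropped: every codimension one
Anosov flow in a circle bundle over such an $N$ is a Cannon-Thurston flow
(corollary \ref{circle}).

The proof of theorem B has three steps. First we show that the equality of
entropies implies what we call the {\em Novikov property}: in the cover with
group $G$, a stable leaf meets a strong unstable leaf at most once. This is
the information that the theorems of Haefliger and Novikov supply in
codimension one.

It follows that each stable leaf maps to $\tN$ with bounded multiplicity.
A priori the map may fold and pinch the leaf at all scales. In the second step
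we show that some sheets of the leaf have non zero degree over arbitrarily
large balls. Where the number of these sheets is maximal, one of them carries
a coarse section. In the limit we obtain a leaf which is quasi-isometric to
$\tN$, and by minimality every leaf is. The idea of working where the number
of sheets is maximal comes from the study of maps of bounded multiplicity by
Bonk and Kleiner \cite{Bo-Kl}.

In the third step the stable leaf space is a closed $u$-manifold, with a
finite to one map to $\partial G$. The complement of a fiber of this map is a
disjoint union of strong unstable leaves, each homeomorphic to $\R^u$. This is
no restriction when $u = 1$. When $u \geq 2$ it forces the fiber to be a
single point, and this is the source of the dichotomy in theorem B.
The third step uses neither transitivity nor entropy, and it gives:

\head{Theorem C} $-$ Let $\Phi$ be an Anosov flow in $M$ with $u \geq 2$.
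Suppose that either

1) $\pi_1(M)$ is Gromov hyperbolic and the weak stable foliation is
quasi-isometric in the universal cover, or

2) the weak stable bundle is complementary to the fibers of a smooth
fibration of $M$ with connected fibers.

\noindent
Then $s = u$, the group $\pi_1(M)$ is hyperbolic with boundary $\Sp^s$, and
$\Phi$ is a geodesic flow of $\pi_1(M)$.
\vskip .1in

Part 1) should be compared with Fenley's work on quasi-isometric foliations of
codimension one \cite{Fe}. By part 2), the construction of \cite{FMP} gives no
new Anosov flows if the circle is replaced by a closed manifold of higher
dimension.

Finally, the first step yields a version of the solvable case of
\cite{Ba-Fe}. It applies to all mapping tori of infranilmanifolds.

\head{Theorem D} $-$ Let $\Phi$ be a transitive Anosov flow in $M$ with
$h_\pi(\Phi) = h(\Phi)$. Suppose that $\pi_1(M)$ maps onto $\Z$ with finitely
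generated, virtually nilpotent kernel. Then $\Phi$ is topologically equivalent
to the suspension of an Anosov diffeomorphism.
\vskip .1in

The last section discusses the questions which remain.

\section{Background}\label{back}

\head{Anosov flows and their covers}
\vskip .05in

Throughout, $\Phi$ is a smooth Anosov flow in a closed connected Riemannian
manifold $M$, so $\dim M = s+u+1$. The manifold $N$ is also assumed to be
smooth. A {\em topological equivalence} is a homeomorphism taking oriented
orbits to oriented orbits. The strong leaves through $p$ are denoted by
$W^{ss}(p) \cong \R^s$ and $W^{uu}(p) \cong \R^u$, and the weak leaves by
$W^s(p)$ and $W^u(p)$. A {\em stable leaf} is a weak stable leaf.
If $\Phi$ is transitive, then its periodic orbits are dense and every weak
leaf is dense \cite{Pl}.

Given a surjection $\rho: \pi_1(M) \to G$, let $\hM$ be the regular cover with
deck group $G$. Let $\hP$ be the lifted flow and $\oo$ its orbit space.
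We keep the same notation for leaves in $\hM$.

\begin{define}
The flow has the {\em Novikov property} in $\hM$ if every stable leaf of $\hP$
meets every strong unstable leaf in at most one point.
\end{define}

In that case $\hP$ has no closed orbit. Indeed if $p$ had period $T$ and
$q \in W^{uu}(p) - \{ p \}$, then $q$ and $\hP^T(q)$ would be two points of
$W^{uu}(p) \cap W^s(q)$. When $u = 1$ the property always holds in the
universal cover, because no closed transversal to the stable foliation is null
homotopic \cite{Pl-Th,Ve}.

\head{Uniformly contractible spaces}
\vskip .05in

A metric space $L$ is {\em uniformly contractible} if for each $r$ there is
$r'$ so that every ball of radius $r$ is null homotopic in the concentric ball
of radius $r'$. The universal cover of a closed aspherical manifold is an
example. We use two standard facts, both proved by induction on skeleta.
Let $P$ be a finite dimensional polyhedron.

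-- A map from the vertices of $P$ to $L$, which sends adjacent vertices a
bounded distance apart, extends continuously so that simplices have images of
bounded diameter.

-- Two continuous maps $P \to L$ at bounded distance are homotopic, by a
homotopy with tracks of bounded diameter.

\head{The geometry of a stable leaf}
\vskip .05in

Choose a continuous norm on the strong stable bundle and $a > 0$ so that
$|D\Phi^t v| \leq e^{-at}|v|$ for $t \geq 0$. The sum of $v$ and $\tau$ times
the generator of the flow is given the norm $|v| + |\tau|$. This defines a
path metric $d_L$ in each stable leaf $L$. It is uniformly bi-Lipschitz to the
induced Riemannian one. We often use that a uniform limit of leafwise paths of
bounded length is a leafwise path of bounded length.
The next lemma is well known, and we include a proof for convenience.

\begin{lemma}\label{leaf}
Let $L$ be a stable leaf of $\hP$ with no closed orbit. Then $L$ is
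homeomorphic to $\R^{s+1}$, uniformly contractible and Gromov hyperbolic, and
$\partial L \cong \Sp^s$. The orbits in $L$ are geodesics with a common
forward ideal point. Every other point of $\partial L$ is the backward ideal
point of exactly one orbit.
\end{lemma}

\begin{proof}
Let $W$ be a strong stable leaf in $L$. No $\hP^t$ with $t > 0$ preserves $W$,
since it would contract $W$ and have a fixed point. So
$(w,t) \mapsto \hP^t(w)$ identifies $W \times \R$ with $L$, and orbits are
geodesics. Let $d_t$ be the path metric of $W \times \{ t \}$.
Let $m(w,w')$ be the height $t$ at which $d_t(w,w') = 1$, with
$m(w,w) = -\infty$. For $p = (w,t)$ and $q = (w',t')$ put
$H(p,q) = \max \{ t, t', m(w,w') \}$. We claim that
\begin{equation}\label{dist}
d_L(p,q) \ = \ 2H(p,q) - t - t' + O(1).
\end{equation}
For the upper bound go up to height $H = H(p,q)$, across, and down.
Conversely a path of maximal height $H'$ has length at least
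$2H' - t - t' + d_{H'}(w,w')$. If $H' < H$ then $H = m(w,w')$, so
$d_{H'}(w,w') \geq e^{a(H-H')} \geq 2(H-H') - O(1)$. This proves
(\ref{dist}).

The triangle inequality for $d_t$ gives
$H(p,q) \leq \max \{ H(p,r), H(r,q) \} + c$, where $c = (\log 2)/a$.
Take four points $p,q,r,z$, labelled so that $H(p,r)$ is the least of the four
values joining $\{ p,q \}$ to $\{ r,z \}$. Then
$H(p,q) + H(r,z) \leq H(q,r) + H(p,z) + 2c$. By (\ref{dist}) this is the four
point condition for hyperbolicity.

Fix $o \in L$. By (\ref{dist}) the Gromov product $(p|q)_o$ equals
$H(o,p) + H(o,q) - H(p,q) + O(1)$. Hence a sequence $p_i = (w_i,t_i)$ with
$H(o,p_i) \to \infty$ converges to the common forward ideal point. A sequence
with $w_i \to w$ and $t_i \to -\infty$ converges to the backward ideal point of
$w$. Every unbounded sequence has a subsequence of one of these types. The same
formula shows that the resulting surjection
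$W \cup \{ \infty \} \to \partial L$ is injective and continuous.

Finally, push a ball of radius $r$ vertically to a height which exceeds that
of its center by a large amount depending only on $r$. By (\ref{dist}) it lands
in a small strong stable disc. So $L$ is uniformly contractible.
\end{proof}

\head{The model flows}
\vskip .05in

Suppose that $G$ is hyperbolic, so $\hM$ is hyperbolic with boundary
$\partial G$. See \cite{Br-Ha} for the standard facts on such spaces.
Let $X$ be a closed connected topological manifold with an action of $G$, and
let $f: X \to \partial G$ be continuous and equivariant. Put
$$D_f \ = \ \{ (x,\xi) \in X \times \partial G \ \ | \ \ \xi \neq f(x) \}.$$

\begin{define}
The flow $\Phi$ is {\em modelled on $f$} if the orbits of $\hP$ are uniform
quasigeodesics, and there is an equivariant homeomorphism $\oo \to D_f$ so that
the orbit corresponding to $(x,\xi)$ goes from $\xi$ to $f(x)$.
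It is a {\em geodesic flow of $G$} if $f$ is a homeomorphism. It is a
{\em Cannon-Thurston flow of $G$} if $X$ is a circle.
\end{define}

The first notion is the one in \cite{Gr2}. Suppose that $G = \pi_1(N)$ with
$N$ closed and negatively curved. Let $\Psi_f$ be the flow in $\tN \times X$
which moves $(y,x)$ by pushing $y$ at unit speed towards $f(x)$. It descends to
$(\tN \times X)/G$. If $f$ is a homeomorphism this is the geodesic flow in
$T^1N$. If $X$ is a circle it is the flow of \cite{FMP}.
The next lemma is the classical averaging argument of \cite{Gr1,Gh}.

\begin{lemma}\label{average}
If $N$ is negatively curved and $\Phi$ is modelled on $f$, then $\Phi$ is
topologically equivalent to the flow $\Psi_f$ in $(\tN \times X)/G$.
\end{lemma}

\begin{proof}
Let $F: \hM \to \tN$ be continuous and equivariant. If the orbit of $p$
corresponds to $(x,\xi)$, let $J(p) = (y,x)$, where $y$ is the point closest
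to $F(p)$ in the geodesic from $\xi$ to $f(x)$. Then $J$ is continuous and
equivariant, and induces a bijection of orbit spaces. Define $\alpha$ by
$J(\hP^t p) = \Psi_f^{\alpha(p,t)} J(p)$. Since orbits are uniform
quasigeodesics, there is $T > 0$ with $\alpha(p,T) \geq 1$ for all $p$. Put
$$J'(p) \ = \ \Psi_f^{\beta(p)} J(p), \qquad
\beta(p) \ = \ \frac{1}{T} \int_0^T \alpha(p,t) \, dt .$$
The point $J'(\hP^t p)$ moves along its orbit with speed
$\alpha(\hP^t p,T)/T \geq 1/T$. So $J'$ is an equivariant continuous
bijection, and it induces a homeomorphism of the compact quotients.
\end{proof}

\section{Free homotopy classes and the Novikov property}\label{symb}

In this section $\Phi$ is transitive and $\rho: \pi_1(M) \to G$ is any
surjection.

We use the symbolic dynamics of Bowen and Ratner \cite{Bo2,Ra}. There are
arbitrarily small disjoint rectangles $R_i$ transverse to $\Phi$, with
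arbitrarily small return times. They are the vertices of a finite, strongly
connected directed graph which is not a single cycle. A bi-infinite path
$\omega$ in the graph codes a point of $R_{\omega_0}$, whose orbit crosses the
rectangles $R_{\omega_j}$ in order. The crossing times are the Birkhoff sums
of a positive H\"older function $r(\omega)$. Every orbit is coded, and each
point has a uniformly bounded number of codes. A code records every crossing
of the interior of a rectangle. Paths with the same future (respectively past)
code points in the same local weak stable (respectively unstable) leaf.

Fix lifts $\widehat R_i$ to $\hM$. For each edge from $i$ to $j$, the
corresponding orbit segments starting in $\widehat R_i$ end in a single
translate $g \widehat R_j$. Label the edge by $g$. The {\em value} of a finite
path is the product of its labels. The loops at a vertex form a free monoid of
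rank at least two.

\begin{lemma}\label{loops}
The flow has the Novikov property in $\hM$ if and only if distinct loops at
the same vertex always have distinct values. If this fails, then there are
distinct loops $A, B$ at some vertex with the same value and the same number
of edges.
\end{lemma}

\begin{proof}
Let $w \neq w'$ be loops at a vertex $i$ with the same value. If they do not
commute take $A = ww'$ and $B = w'w$. Otherwise they are powers of one loop,
so some non empty loop $z$ has trivial value. Choose a loop $y$ not commuting
with $z$, and take $A = zy$ and $B = yz$.

The $2^k$ products of $k$ factors $A$ or $B$ are distinct and have the same
value. Extend them by a common past and a common future. The points of
$\widehat R_i$ which they code lie in one local weak unstable leaf. Their
orbits reach the same lifted rectangle with the same future, so they also lie
in one stable leaf of $\hP$. Under the Novikov property all these points would
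coincide. For large $k$ this is impossible, as the coding is bounded to one.

Conversely suppose that there are $p \neq q$ in $\hM$ with
$q \in W^{uu}(p) \cap W^s(p)$. Let $\gamma$ be a periodic orbit of $\Phi$
which avoids the boundaries of the rectangles. Using stable holonomy along a
path from $p$ to $q$, we can move $p$ slightly in $W^{uu}(p)$ and still have
such a pair. So we may assume that $W^s(p)$ contains a lift of $\gamma$.
Using strong unstable holonomy we can then move $p$ slightly in $W^s(p)$. So we
may also assume that $W^u(p)$ contains a lift of $\gamma$.

Consider codes of the orbits of $p$ and $q$, as sequences of lifted
rectangles. They agree in the distant past, and they agree up to a shift in
the distant future. Index them so that they agree for all $j \leq 0$. Here the
rectangle of index $0$ is crossed at $\hP^{-t}(p)$ and near $\hP^{-t}(q)$,
with $t$ large. Between this rectangle and the common future, the codes give
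two finite paths with the same endpoints and the same value. If the paths were
equal, the codes would be equal. Then $\hP^{-t}(q)$ would be in the local
orbit of $\hP^{-t}(p)$, and also in its local strong unstable leaf, so $p = q$.
Hence the paths are distinct. Adding a common return path produces distinct
loops with the same value.
\end{proof}

The condition on loops is not affected by reversing time. So the Novikov
property for $\Phi$ implies the same property for the reversed flow.

\begin{proposition}\label{entropy}
If $h_\rho(\Phi) = h(\Phi)$, then $\Phi$ has the Novikov property in $\hM$.
\end{proposition}

\begin{proof}
Suppose that the property fails and let $A, B$ be as in lemma \ref{loops}.
Write $h = h(\Phi)$. For a path $w$ with $j$ edges, let $\ell(w)$ be the
supremum of the $j$-th Birkhoff sum of $r$ over the cylinder $[w]$. Since $r$
is H\"older, this sum varies over $[w]$ by a uniformly bounded amount.
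Let $v(T)$ be the number of values of paths with $\ell \leq T$, including
empty paths.

\head{Claim} $-$ $v(T) = o(e^{hT})$.
\vskip .05in

The function $-hr$ has pressure zero. Its Gibbs measure $\mu$ is ergodic, and
$\mu[w]$ is comparable to $e^{-h \ell(w)}$ \cite{Bo3}. A sequence $\omega$
lies in a bounded number of cylinders $[w]$ with $T-1 < \ell(w) \leq T$.
Hence there are at most $Ce^{hT}$ such paths, and after enlarging $C$ there are
at most $Ce^{hT}$ paths with $\ell \leq T$.

Fix $k$ and call a path {\em poor} if it does not contain $k$ disjoint
occurrences of $A$. By ergodicity, the measure of the set of $\omega$ whose
first $j$ edges form a poor path tends to $0$ as $j \to \infty$. The count above
then shows that there are $o(e^{hT})$ poor paths with $\ell \leq T$.

In a path which is not poor, replace just one of $k$ disjoint occurrences of
$A$ by $B$. The $k$ resulting paths are distinct, because $A$ and $B$ are
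distinct and have the same number of edges. They all have the value of the
original path. Also $\ell$ has increased by at most a constant $C'$,
independent of $k$. Therefore
$$v(T) \ \leq \ o(e^{hT}) + \frac{C e^{h(T+C')}}{k}.$$
Since $k$ is arbitrary the claim follows.

\vskip .05in
There is $C''$ so that, for all $j$ and $T$, a path with $\ell \leq jT$ can be
cut into $j$ paths with $\ell \leq T + C''$. So $v(jT) \leq v(T+C'')^j$.
By the claim we can choose $T$ with $v(T+C'') < e^{hT}$. It follows that $v$
has exponential growth rate less than $h$.

Now take a periodic orbit of period at most $T$. Lift it starting in some
$\widehat R_i$, and follow a code for one period, up to an error of at most
$\max r$. The value of this path differs from the associated deck
transformation by an element of a fixed finite set. So these orbits represent
at most a constant times $v(T + O(1))$ conjugacy classes in $G$. Hence
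$h_\rho(\Phi) < h$.
\end{proof}

\section{Stable leaves of maximal dimension}\label{maxdim}

\begin{define}
The stable foliation is {\em quasi-isometric} in $\hM$ if there is $K$ with
$d_L(p,q) \leq K d(p,q) + K$ whenever $p, q$ are in the same stable leaf $L$.
The leaves are {\em coarsely dense} if there is $R$ so that every stable leaf
meets every ball of radius $R$.
\end{define}

In this section $N$ is a closed aspherical $n$-manifold and $G = \pi_1(N)$.
We prove:

\begin{theorem}\label{maximal}
Let $\Phi$ be transitive, with the Novikov property in $\hM$. Then
$s \leq n-1$. If $s = n-1$, then the stable foliation is quasi-isometric in
$\hM$ and its leaves are coarsely dense.
\end{theorem}

\begin{proof}
Fix a Riemannian metric and a triangulation of $N$. Lift a smooth map
$M \to N$ inducing $\rho$ to $F: \hM \to \tN$. Then $F$ is an equivariant,
proper, Lipschitz quasi-isometry. Balls in $\tN$ are open.

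Cover $\hM$ by the lifts of finitely many small foliation boxes. We take them
so that in each box all stable plaques meet one strong unstable disc, and so
that the image of a box under $F$ has diameter less than $1$. By the Novikov
property a stable leaf meets each box in at most one plaque. The preimage of a
ball of radius $r$ is covered by a number $m(r)$ of boxes which depends only on
$r$.

Fix a stable leaf $L$ and let $F_L$ be the restriction of $F$ to $L$. It
follows that $F_L$ is proper. It also follows that there is a function $D$ such
that
\begin{equation}\label{light}
\mbox{every component of } F_L^{-1}(B(y,r)) \mbox{ has $d_L$-diameter at most }
D(r).
\end{equation}
Call these components the {\em sheets} over $B(y,r)$. Since $\hP$ has no
closed orbit, lemma \ref{leaf} applies to all leaves.

Suppose that $\dim L = n$. Then a sheet maps properly to its ball, so it has a
degree modulo $2$. We say that the sheet is {\em essential} if this degree is
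$1$. An essential sheet maps onto its ball. By additivity of the degree, it
contains an essential sheet over each smaller ball.

\head{Claim 1} $-$ $\dim L \leq n$. If $\dim L = n$, then for every $r$ there
is an essential sheet over some ball of radius $r$.
\vskip .05in

Let $\delta$ bound the diameters of the simplices of $\tN$. For a closed simplex
$\sigma$, let $U_\sigma$ be the intersection of the balls of radius
$r + \delta$ centered at its vertices. Then $U_\sigma$ contains $B(y,r)$ for
all $y$ in $\sigma$. Also $U_\sigma \subset U_\tau$ if $\tau$ is a face of
$\sigma$.

Take one copy $(\sigma,c)$ of $\sigma$ for each component $c$ of
$F_L^{-1}(U_\sigma)$. Glue its face $\tau$ to $(\tau,c')$, where $c'$ is the
component containing $c$. Define a map $\alpha$ from $L$ to this complex as
follows: on the compact set $c \cap F_L^{-1}(\sigma)$ it is $F_L$, followed by
the identification of $\sigma$ with $(\sigma,c)$. These compact sets form a
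locally finite cover of $L$, and the definitions agree on overlaps. So $\alpha$
is continuous.

Let $P$ be the smallest subcomplex containing $\alpha(L)$. It has dimension at
most $n$. Since $F_L$ is proper, $P$ has finitely many cells over each simplex
of $\tN$, and $\alpha: L \to P$ is proper.

We now construct $\beta: P \to L$. Send each vertex $(v,c)$ to a point of $c$.
By (\ref{light}), the vertices of a cell $(\sigma,c)$ are sent within
$D(r+\delta)$ of every point of $c$. Since $L$ is uniformly contractible, we
can extend $\beta$ so that the whole cell is sent within a uniformly bounded
distance of $c$. Then $\beta$ is proper and $\beta \circ \alpha$ is at bounded
distance from the identity. Hence $\beta \circ \alpha$ is properly homotopic
to the identity.

Use compactly supported cohomology with $\Z/2$ coefficients. We have shown that
$$\alpha^*: \ H_c^{s+1}(P) \ \longrightarrow \ H_c^{s+1}(L) = \Z/2$$
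is onto. So $s+1 \leq n$. If equality holds, then $H_c^n(P)$ is generated by
the classes of the open $n$-cells. So $\alpha$ has degree $1$ over some open
$n$-cell $(\sigma,c)$. Let $y$ be an interior point of $\sigma$. The degrees of
the sheets over $B(y,r)$ contained in $c$ add up to $1$, so one of them is
essential. This proves claim 1.

\vskip .05in
From now on assume that $\dim L = n$.

\head{Claim 2} $-$ There is $D_0$ with the following property. For each $R$
there are a ball $B_R$ of radius $R$ and a map $\theta_R: B_R \to L$, not
necessarily continuous, so that $F \circ \theta_R$ is the identity and
$d_L(\theta_R(y),\theta_R(y')) \leq D_0$ whenever $d(y,y') \leq 1$.
\vskip .05in

For $r \geq 1$, let $e(r)$ be the largest number of essential sheets over a ball
of radius $r$. An essential sheet over $B(y,r)$ meets $F_L^{-1}(y)$. This set
is covered by at most $m(1)$ plaques, each mapped into $B(y,1)$. Together with
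claim 1 this gives $1 \leq e(r) \leq m(1)$. By additivity of the degree $e$ is
non increasing. So it has a constant value $e$ for all $r \geq r_0$.

Choose a ball $B'$ of radius $R + r_0 + 1$ with $e$ essential sheets
$c_1, \dots, c_e$. Let $B''$ be a ball of radius at least $r_0$ contained in
$B'$. Each $c_i$ contains an essential sheet over $B''$, and there are at most
$e$ of these altogether. Therefore $c_1$ contains {\underline{exactly one}}
essential sheet over $B''$.

Let $B_R$ be the ball of radius $R$ concentric with $B'$. For $y$ in $B_R$, let
$c(y) \subset c_1$ be the essential sheet over $B(y,r_0)$. Choose
$\theta_R(y)$ in $c(y)$ with image $y$. Suppose that $d(y,y') \leq 1$, and let
$c \subset c_1$ be the essential sheet over $B(y,r_0+1)$. It contains essential
sheets over $B(y,r_0)$ and $B(y',r_0)$. By uniqueness these are $c(y)$ and
$c(y')$. So claim 2 holds with $D_0 = D(r_0+1)$.

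\head{Claim 3} $-$ There is a stable leaf $L_0$ which $F$ maps onto $\tN$ by a
quasi-isometry.
\vskip .05in

Translate $B_R$, $L$ and $\theta_R$ by an element of $G$, so that the centers
of the balls stay in a compact set. Let $Q$ be a countable dense subset of $\tN$
containing the vertices. For $y$ in $Q$ the points $\theta_R(y)$ lie in the
compact set $F^{-1}(y)$. So a sequence of these maps, with $R \to \infty$,
converges pointwise on $Q$ to a map $\theta$. If $d(y,y') \leq 1$, then
$\theta(y)$ and $\theta(y')$ are joined by a leafwise path of bounded length.
Hence $\theta(Q)$ lies in a single leaf $L_0$.

By uniform contractibility, extend $\theta$ from the vertices to a continuous
map $\theta': \tN \to L_0$ under which simplices have images of bounded
diameter. Then $F \circ \theta'$ is at bounded distance from the identity. So
$\theta'$ is proper and $F \circ \theta'$ is properly homotopic to the identity.
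Both $\theta'$ and $F_{L_0}$ are proper maps of connected $n$-manifolds. They
therefore have degree $1$ modulo $2$, and both are onto. Given $p, q$ in $L_0$,
write $p = \theta'(y)$ and $q = \theta'(y')$. For suitable constants,
$$d_{L_0}(p,q) \ \leq \ C d(y,y') + C \ \leq \ C d(F(p),F(q)) + C'.$$
Since $F$ is Lipschitz, claim 3 follows.

\vskip .05in
Finally let $L'$ be any stable leaf and let $p, q$ be in $L'$. The projection
of $L_0$ is dense in $M$. So there are translates $L_i$ of $L_0$ and points
$p_i$ in $L_i$ converging to $p$. Holonomy along a path from $p$ to $q$ gives
points $q_i$ in $L_i$ converging to $q$. The inequality above holds in each
$L_i$. Taking a limit of paths from $p_i$ to $q_i$, we get such an inequality
in $L'$, with uniform constants. So the foliation is quasi-isometric.

Given $y$ in $\tN$, choose $z_i$ in $L_i$ with $F(z_i) = y$. Then
$d_{L_i}(p_i,z_i)$ is bounded, so a limit point of the $z_i$ lies in $L'$.
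Hence $F(L') = \tN$ and the leaves are coarsely dense.
\end{proof}

\section{Quasi-isometric stable foliations}\label{qi}

In this section $\rho: \pi_1(M) \to G$ is any surjection and $\Phi$ need not be
transitive.

\begin{lemma}\label{qinov}
If the stable foliation is quasi-isometric in $\hM$, then $\Phi$ has the
Novikov property in $\hM$.
\end{lemma}

\begin{proof}
Suppose that $p$ in $\hM$ has period $T$. Only countably many stable leaves
contain closed orbits. So we can choose $q$ in $W^{uu}(p)$ whose stable leaf
$L$ contains none. Then $\hP^{-kT}(q)$ converges to $p$, while
$d_L(q,\hP^{-kT}(q)) = kT$. This contradiction shows that $\hP$ has no closed
orbit. By lemma \ref{leaf} all stable leaves are simply connected.

Now suppose that $q \neq p$ is in $W^{uu}(p) \cap W^s(p)$. As $t \to \infty$,
the distance between $\hP^{-t}(p)$ and $\hP^{-t}(q)$ tends to $0$. So they are
joined by leafwise paths of bounded length. After translation by $G$, a
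sequence of these paths converges to a leafwise loop. This loop has trivial
holonomy. So for some large $t$ the two points are in the same plaque. This is
absurd, as they are distinct points of a small strong unstable disc.
\end{proof}

\begin{theorem}\label{classif}
Suppose that the stable foliation is quasi-isometric in $\hM$.

1) If the leaves are coarsely dense, then $G$ is hyperbolic and
$\partial G \cong \Sp^s$. In addition $\Phi$ is modelled on a finite to one map
$f: X \to \partial G$, where $X$ is a closed $u$-manifold.

2) If $G$ is hyperbolic and $u \geq 2$, then the leaves are coarsely dense,
$f$ is a homeomorphism, $s = u$ and $\rho$ is an isomorphism.
\end{theorem}

\begin{proof}
Lemmas \ref{qinov} and \ref{leaf} apply. If the leaves are coarsely dense, then
each of them is quasi-isometric to $G$, so $G$ is hyperbolic with boundary
$\Sp^s$. Hence $G$ is hyperbolic in both parts.

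Orbits are geodesics in their stable leaves, so they are uniform
quasigeodesics in $\hM$. Their ideal points define continuous equivariant maps
$e^\pm: \hM \to \partial G$. The map $e^+$ is constant on stable leaves and
$e^-$ is constant on weak unstable leaves. The boundary of a stable leaf embeds
in $\partial G$. So by lemma \ref{leaf}, distinct orbits of one stable leaf have
distinct backward ideal points. It also follows that $G$ is not elementary, so
it acts minimally on $\partial G$.

Let $X$ be the space of stable leaves in $\hM$. The projection to $X$ is open.
By the Novikov property it embeds each strong unstable leaf as an open set.
Since the foliation is quasi-isometric, being in the same leaf is a closed
relation. So $X$ is Hausdorff, and it is a connected $u$-manifold. Let
$f: X \to \partial G$ be the map induced by $e^+$.

Notice that $X$ is compact if and only if some compact set meets all leaves. By
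equivariance this happens if and only if the leaves are coarsely dense.

\head{Claim 1} $-$ $f$ is finite to one.
\vskip .05in

The argument is similar to the one used for circles in \cite{FMP}.
Choose $\epsilon > 0$ so that, if $d(p,q) < \epsilon$, then the unit disc about
$p$ in $W^{uu}(p)$ meets $W^s(q)$. Let $x_1, \dots, x_k$ be distinct leaves with
$f(x_i) = \xi$, and let $p_i$ be a point of $x_i$.

Suppose that $\hP^t(p_i)$ is within $\epsilon$ of the leaf $x_j$ for arbitrarily
large $t$. Flowing back, we see that $W^{uu}(p_i)$ meets $x_j$ arbitrarily near
$p_i$. There is only one such intersection, so it is $p_i$, and $i = j$.

The forward rays of the $p_i$ are uniform quasigeodesics with ideal point
$\xi$. Take a point far along a geodesic ray to $\xi$. A ball of uniform radius
about it contains a point of each ray, and these $k$ points are pairwise at
least $\epsilon$ apart. This bounds $k$ and proves claim 1.

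\head{Proof of 1)} $-$ Here $X$ is compact and every leaf has limit set
$\partial G$. By lemma \ref{leaf}, the map sending an orbit to its stable leaf
and its backward ideal point is a continuous equivariant bijection
$\oo \to D_f$. Suppose that $(x_i,\xi_i)$ converges to $(x,\xi)$ in $D_f$.
The corresponding orbits are uniform quasigeodesics whose ideal points converge
to two distinct points. So they all meet a fixed compact set, and any limit
point lies in the orbit corresponding to $(x,\xi)$. Hence the inverse map is
continuous. This proves 1).

\vskip .05in
From now on assume that $u \geq 2$.

\head{Claim 2} $-$ Let $U$ be a strong unstable leaf and let $\xi = e^-(U)$.
Then the image $V$ of $U$ in $X$ is $X - f^{-1}(\xi)$.
\vskip .05in

The set $V$ is open. It misses $f^{-1}(\xi)$ because the two ideal points of an
orbit are distinct. By claim 1 and since $u \geq 2$, the set $X - f^{-1}(\xi)$
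is connected. So it is enough to show that $V$ is closed in it.

Let $x_i \in V$ converge to $x$, with $f(x) \neq \xi$. Let $\gamma_i$ be the
orbit in the leaf $x_i$ which meets $U$. It goes from $\xi$ to $f(x_i)$. As
above, up to subsequence there are points of $\gamma_i$ converging to a point
$p$. Then $p$ is in the leaf $x$ and $e^-(p) = \xi$. For large $i$, the leaf
$W^{uu}(p)$ meets $x_i$ in a point $q_i$, and $e^-(q_i) = \xi$. Only one orbit
of $x_i$ has this backward ideal point, so $q_i$ is in $\gamma_i$. Therefore
$p$ is in the weak unstable leaf of $U$, and $x$ is in $V$. This proves
claim 2.

\head{Claim 3} $-$ For $\xi$ as in claim 2, $f^{-1}(\xi)$ is a single point and
$X \cong \Sp^u$.
\vskip .05in

Suppose first that $f^{-1}(\xi)$ is empty. Then $X = V \cong \R^u$ and $\xi$ is
in the limit set of every stable leaf. By equivariance the same holds for each
point of the dense orbit $G\xi$. So every leaf has limit set $\partial G$. Every
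point of $\hM$ is uniformly close to a bi-infinite geodesic, and this geodesic
is uniformly close to each leaf. Hence the leaves are coarsely dense and $X$ is
compact, a contradiction.

So there is a point $z$ in $f^{-1}(\xi)$. A small sphere about $z$ separates
$V \cong \R^u$ into two pieces. The piece which is a punctured ball has non
compact closure in $V$. Since $\R^u$ has one end, the other piece has compact
closure in $V$. Therefore $f^{-1}(\xi) = \{ z \}$ and $X$ is the one point
compactification of $V$. This proves claim 3.

\head{Proof of 2)} $-$ By claim 3 the space $X$ is compact, so the leaves are
coarsely dense and 1) applies. By minimality $f$ is onto. So for each $\xi$ in
$\partial G$ there is $x$ with $(x,\xi)$ in $D_f$, and $\xi$ is the backward
ideal point of an orbit. By claim 3 again, $f$ is a bijection, hence a
homeomorphism. In particular $s = u$.

The flow $\hP$ is a free and proper action of $\R$, so $\hM$ is homotopy
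equivalent to $\oo$. This is $\Sp^u \times \Sp^u$ minus the diagonal, which is
homotopy equivalent to $\Sp^u$. So $\hM$ is simply connected and $\rho$ is an
isomorphism.
\end{proof}

\section{Anosov flows in fibered manifolds}\label{fibered}

We now prove theorems A, B and C.

\head{Proof of theorem B} $-$ By proposition \ref{entropy} the flow has the
Novikov property in $\hM$, and so does the reversed flow. Theorem
\ref{maximal} gives $s, u \leq n-1$. Suppose that $s = n-1$. By theorems
\ref{maximal} and \ref{classif}, $G$ is hyperbolic with boundary $\Sp^{n-1}$
and $\Phi$ is modelled on a map $f: X \to \partial G$. If $u = 1$ then $X$ is a
circle. If $u \geq 2$ we are in case 1), by part 2) of theorem \ref{classif}.
\qed

\head{Remark} $-$ The entropy hypothesis was used only to obtain the Novikov
property in $\hM$. So theorem B holds for all transitive flows with this
property.

\head{Proof of theorem A} $-$ Since $n \geq 3$, the projection $T^1N \to N$
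induces an isomorphism $\rho$, and $h_\rho = h_\pi$. Suppose that
$h_\pi(\Phi) = h(\Phi)$. We have $s + u = 2n-2$, so theorem B gives
$s = u = n-1$ and shows that $\Phi$ is a geodesic flow of $\pi_1(N)$. By lemma
\ref{average} it is topologically equivalent to the geodesic flow of $N$.

Conversely, distinct oriented closed geodesics of $N$ are not freely homotopic.
A topological equivalence preserves this property of periodic orbits, and the
property implies $h_\pi(\Phi) = h(\Phi)$. \qed

\head{Proof of theorem C} $-$ Case 1) is theorem \ref{classif} with
$G = \pi_1(M)$. In case 2) let $N$ be the base of the fibration and let
$G = \pi_1(N)$. By compactness of $M$, the projection of a stable leaf of $\hM$
to $\tN$ is a local diffeomorphism whose derivative and inverse derivative are
uniformly bounded. The leaf is complete, so this map is a covering. Hence it is
a uniformly bi-Lipschitz diffeomorphism. So the stable foliation is
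quasi-isometric and its leaves are coarsely dense. Now apply both parts of
theorem \ref{classif}. \qed

\begin{corollary}\label{dimension}
Let $\Phi$ be a transitive Anosov flow in $M$ with $h_\pi(\Phi) = h(\Phi)$.
Suppose that $\pi_1(M) \cong \pi_1(N)$, where $N$ is a closed aspherical manifold
of dimension $n \geq 3$. Then $\dim M \leq 2n-1$. If equality holds, then
$\pi_1(N)$ is hyperbolic and $\Phi$ is a geodesic flow of $\pi_1(N)$. If
$n = 3$ and $\dim M = 5$, then $\Phi$ is topologically equivalent to the
geodesic flow of a closed hyperbolic $3$-manifold.
\end{corollary}

\begin{proof}
The first two statements follow from theorem B. When $n = 3$, geometrization
shows that $N$ is hyperbolic, and lemma \ref{average} applies.
\end{proof}

In codimension one there is no need for any hypothesis on the flow. The next
result is a converse to the construction of \cite{FMP}.

\begin{corollary}\label{circle}
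Let $M$ be a circle bundle over a closed aspherical manifold $N$ of dimension
$n \geq 3$, and let $\Phi$ be an Anosov flow in $M$ with $u = 1$. Then
$\pi_1(N)$ is hyperbolic and $\Phi$ is a Cannon-Thurston flow of $\pi_1(N)$.
\end{corollary}

\begin{proof}
The flow is transitive \cite{Ve} and has the Novikov property in the universal
cover. Let $z$ generate the kernel of $\rho: \pi_1(M) \to \pi_1(N)$. Suppose
that the property fails in $\hM$, and let $A, B$ be the loops given by lemma
\ref{loops}. Their values in $\pi_1(M)$ have the form $g$ and $gz^k$. Since
$gzg^{-1} = z^{\pm 1}$, a product of $m$ factors $A$ or $B$ has value $g^m z^j$
with $|j| \leq m|k|$. There are $2^m$ such products, so two of them have the
same value when $m$ is large. This contradicts lemma \ref{loops} for the
universal cover. Hence the property holds in $\hM$. As $s = n-1$, the result
follows from the remark after the proof of theorem B.
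\end{proof}

\section{Anosov flows in manifolds with nilpotent-by-cyclic fundamental group}

This section contains the proof of theorem D. Let $c: \pi_1(M) \to \Z$ be the
given surjection and let $K$ be its kernel. The group $K$ has polynomial growth,
say of degree $d$. We use the graph of section \ref{symb}, with values in
$\pi_1(M)$. By proposition \ref{entropy} and lemma \ref{loops}, a loop at a
given vertex is determined by its value, so we use the same letter for both.

\head{Claim} $-$ No non empty loop $z$ has $c(z) = 0$.
\vskip .05in

Suppose that there is one, and choose a loop $y$ at the same vertex which does
not commute with $z$. Two non commuting words generate a free monoid. So for
fixed $k$, the $(J+1)^k$ loops
$$z^{j_1} y \, z^{j_2} y \cdots z^{j_k} y, \qquad 0 \leq j_i \leq J,$$
are distinct. Multiplying their values on the right by $y^{-k}$, we get the
elements
$$z^{j_1} \, (yzy^{-1})^{j_2} \cdots (y^{k-1} z y^{1-k})^{j_k}.$$
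These lie in a ball of $K$ of radius $C_k J$, where $C_k$ does not depend on
$J$. For $k > d$ and $J$ large this contradicts polynomial growth. The claim is
proved.

\vskip .05in
Suppose that $c$ takes both signs on loops. Since the graph is strongly
connected, high powers of these loops yield loops of both signs at a single
vertex. A product of their powers then contradicts the claim. So we may assume
that $c$ is positive on every non empty loop.

Any path decomposes into simple loops and a remainder of bounded length. So $c$
grows at a uniform linear rate along orbits. Let $\eta$ be a smooth closed
$1$-form representing $c$. There is $T$ so that $\eta$ has positive integral over
every orbit segment of duration $T$. As in \cite{Fr}, consider the form
$\frac{1}{T} \int_0^T (\Phi^t)^* \eta \, dt$. It is closed, it represents $c$,
and it is positive on the generator of the flow. It therefore defines a
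fibration of $M$ over the circle whose fibers are cross sections. The return map
is an Anosov diffeomorphism. This proves theorem D. \qed

\section{Questions and comments}

\noindent
1) The entropy hypothesis.

Does every transitive Anosov flow have the Novikov property in its universal
cover? A positive answer would make theorem A unconditional. By lemma
\ref{loops}, a counterexample has an element $g$ for which the class of $g^k$
contains exponentially many periodic orbits. The question includes the problem
of whether simply connected manifolds carry transitive Anosov flows.

For a general surjection $\rho$ some hypothesis is needed in theorem B. The flow
of Tomter \cite{To} lives in a $7$-manifold which fibers over a surface, and it
has $s = u = 3$.

\vskip .1in
\noindent
2) Transitivity.

In theorem \ref{maximal} transitivity is used only to pass from one leaf to all
leaves. Can a flow in $T^1N$ have the Novikov property without being
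transitive?

\vskip .1in
\noindent
3) Leaves of smaller dimension.

The degree argument gives no classification when $s, u < n-1$. In dimension
three this range contains all Anosov flows in hyperbolic manifolds. Suppose that
$\pi_1(M)$ is hyperbolic and $s, u \geq 2$. Is every flow with the Novikov
property a geodesic flow? By theorem C, the stable foliation of a counterexample
is not quasi-isometric.

{\footnotesize
\begin{thebibliography}{Bo-Kl}

\bibitem[Ba]{Ba} T. Barbot, {\em Flots d'Anosov sur les vari\'et\'es graph\'ees
au sens de Waldhausen}, Ann. Inst. Fourier {\bf 46} (1996).

\bibitem[Ba-Fe]{Ba-Fe} T. Barbot and S. Fenley, {\em Pseudo-Anosov flows in
toroidal manifolds}, Geom. Topol. {\bf 17} (2013).

\bibitem[Bt-Fe]{Bt-Fe} T. Barthelm\'e and S. Fenley, {\em Counting periodic
orbits of Anosov flows in free homotopy classes}, Comment. Math. Helv.
{\bf 92} (2017).

\bibitem[BFL]{BFL} Y. Benoist, P. Foulon and F. Labourie, {\em Flots d'Anosov
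\`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc.
{\bf 5} (1992).

\bibitem[Bo-Kl]{Bo-Kl} M. Bonk and B. Kleiner, {\em Rigidity for
quasi-M\"obius group actions}, J. Differential Geom. {\bf 61} (2002).

\bibitem[Bo1]{Bo1} R. Bowen, {\em Periodic orbits for hyperbolic flows},
Amer. J. Math. {\bf 94} (1972).

\bibitem[Bo2]{Bo2} R. Bowen, {\em Symbolic dynamics for hyperbolic flows},
Amer. J. Math. {\bf 95} (1973).

\bibitem[Bo3]{Bo3} R. Bowen, {\em Equilibrium states and the ergodic theory of
Anosov diffeomorphisms}, Lecture Notes in Math. {\bf 470}, Springer, 1975.

\bibitem[Br-Po]{Br-Po} B. Bramham and J. S. de Pooter, {\em Rigidity of
coarsely minimal Reeb flows}, arXiv:2606.20468.

\bibitem[Br-Ha]{Br-Ha} M. Bridson and A. Haefliger, {\em Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem[Fa]{Fa} Y. Fang, {\em On orbit equivalence of quasiconformal Anosov
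flows}, arXiv:math/0503192.

\bibitem[Fa-Go]{Fa-Go} F. T. Farrell and A. Gogolev, {\em On bundles that admit
fiberwise hyperbolic dynamics}, arXiv:1403.4221.

\bibitem[Fe]{Fe} S. Fenley, {\em Quasi-isometric foliations}, Topology
{\bf 31} (1992).

\bibitem[FMP]{FMP} S. Fenley, K. Mann and R. Potrie, {\em Exotic codimension
one Anosov flows}, arXiv:2605.25082.

\bibitem[Fr]{Fr} D. Fried, {\em The geometry of cross sections to flows},
Topology {\bf 21} (1982).

\bibitem[Gh]{Gh} \'E. Ghys, {\em Flots d'Anosov sur les $3$-vari\'et\'es
fibr\'ees en cercles}, Ergodic Theory Dynam. Systems {\bf 4} (1984).

\bibitem[Gr1]{Gr1} M. Gromov, {\em Three remarks on geodesic dynamics and
fundamental group}, Enseign. Math. {\bf 46} (2000).

\bibitem[Gr2]{Gr2} M. Gromov, {\em Hyperbolic groups}, in Essays in group
theory, Springer, 1987.

\bibitem[Kl]{Kl} W. Klingenberg, {\em Riemannian manifolds with geodesic flow
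of Anosov type}, Ann. of Math. {\bf 99} (1974).

\bibitem[Pl]{Pl} J. Plante, {\em Anosov flows}, Amer. J. Math. {\bf 94} (1972).

\bibitem[Pl-Th]{Pl-Th} J. Plante and W. Thurston, {\em Anosov flows and the
fundamental group}, Topology {\bf 11} (1972).

\bibitem[Ra]{Ra} M. Ratner, {\em Markov partitions for Anosov flows on
$n$-dimensional manifolds}, Israel J. Math. {\bf 15} (1973).

\bibitem[Sa]{Sa} V. Sadovskaya, {\em On uniformly quasiconformal Anosov
systems}, Math. Res. Lett. {\bf 12} (2005).

\bibitem[To]{To} P. Tomter, {\em Anosov flows on infra-homogeneous spaces},
Proc. Sympos. Pure Math. {\bf 14}, Amer. Math. Soc., 1970.

\bibitem[Ve]{Ve} A. Verjovsky, {\em Codimension one Anosov flows}, Bol. Soc.
Mat. Mexicana {\bf 19} (1974).

\end{thebibliography}
}

\end{document}
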